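\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathrm E}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The Exact Residual Tail Dependence of L\'evy-Driven Moving Average Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Bolin, Engelke and Huser computed the limiting residual tail dependence coefficient of mesh approximations to moving averages with exponential-tailed noise and a convex kernel, and conjectured a formula for non-convex kernels. We determine the coefficient of the continuously indexed process itself, at any number of sites and for every bounded non-negative kernel. For a decreasing radial kernel $G$ and two sites at distance $h$, it is the maximum of $\{G(r)+G(h-r)\}/\{2G(0)\}$ over $0\le r\le h/2$, and it is $1/2$ if $G$ is unbounded. The mesh approximations converge to the same value, so the conjecture is false. Exponential tails are not needed: for noise with upward jumps, our formula holds for all bounded kernels if and only if the negative log-survival function of the noise is regularly varying with index one. When the L\'evy density has an exponential tail, we further prove regular variation of the joint exceedance probability, in the sense of Ledford and Tawn, for all bounded kernels and all Mat\'ern kernels. For the planar Mat\'ern field with $\alpha=2$, two sites both exceed their upper $p$-quantiles with probability asymptotic to $\exp\{4K_0(\kappa h)\}p^2$.
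\end{abstract}

\section{Introduction}

Smoothing a L\'evy noise $\M$ with a non-negative kernel $G$ produces the moving average process
\begin{equation}\label{ma}
u(s)=\int_\D G(\|s-t\|)\,\M(\dd t),\qquad \D\subset\R^d.
\end{equation}
This construction includes the Ornstein--Uhlenbeck (OU) processes of \citet{BNS} and the type G Mat\'ern fields of \citet{Bolin} and \citet{BW}. The correlation function of $u$ does not depend on the noise, and it says little about the chance of simultaneous extremes.

That chance is described as follows. For a random vector $X=(X_1,\dots,X_k)$ with marginal distribution functions $F_j$, put
\[
H(p)=\Pr\{F_j(X_j)>1-p,\ j=1,\dots,k\},\qquad \eta_p=\frac{\log p}{\log H(p)},\qquad \eta=\lim_{p\downarrow0}\eta_p .
\]
The limit $\eta$, when it exists, is the residual tail dependence coefficient. If $k=2$ and $\eta<1$, then $H(p)/p\to0$ and the pair is asymptotically independent. \citet{LT} introduced $\eta$ through the stronger requirement that $H$ be regularly varying at zero with index $1/\eta$.

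The closest earlier work is that of \citet{ZBEH}, who take up the problem of finding $\eta$ for \eqref{ma} under exponential-tailed noise. They replace the integral by a finite sum over a mesh. Their Theorem 4.1 states that, for convex decreasing $G$ and two sites at distance $h$, the coefficient of this sum tends to $1/2+G(h)/\{2G(0)\}$ as the mesh is refined. For non-convex $G$ they conjecture the limit
\begin{equation}\label{conj}
\max\Big\{\frac12+\frac{G(h)}{2G(0)},\ \frac{G(h/2)}{G(0)}\Big\}.
\end{equation}
They also show by example that extremal coefficients need not survive a passage to the limit. The only continuously indexed process for which they obtain $\eta$ is the OU process.

We solve the problem for the process itself. For every continuous non-increasing $G$ on $\D=\R^d$,
\begin{equation}\label{radial}
\eta(h)=\max_{0\le r\le h/2}\frac{G(r)+G(h-r)}{2G(0)},
\end{equation}
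where the right side is read as $1/2$ if $G(0)=\infty$. This is a special case of a formula for any number of sites and arbitrary bounded kernels (Theorem~\ref{main}). It is also the limit of the mesh approximations (Theorem~\ref{mesh}). The expression \eqref{conj} retains only $r=0$ and $r=h/2$, and it is wrong for every Mat\'ern kernel with $\alpha>d+1$ (Proposition~\ref{false}). We then identify exactly which noises with upward jumps obey our formula (Theorem~\ref{iff}). Finally, we go beyond the logarithmic scale and establish the Ledford--Tawn property (Theorems~\ref{rv} and~\ref{matern}).

Joint extremes of moving averages have also been studied by \citet{Opitz} for indicator kernels and by \citet{KH} for Cauchy noise. For marginal tails and maxima under light-tailed noise, see \citet{Rootzen}, \citet{Fasen} and \citet{RJ}. Reading $\eta$ off a geometric optimization problem is an idea of \citet{Nolde} and \citet{NW}, which \citet{ZBEH} applied to finite sums. For stretched-exponential noise, our variational problem is of the same kind as the few-big-jumps principle of \citet{GPT} for sums of independent identically distributed vectors.

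\section{Preliminaries on L\'evy Noise and Its Tails}\label{prelim}

We write $\RV_\rho$ for the functions that are regularly varying at infinity with index $\rho$. We write $g\in\mathscr L_\beta$ if $g(x+c)/g(x)\to e^{-\beta c}$ as $x\to\infty$ for all real $c$. Inequalities between vectors are componentwise, $\one=(1,\dots,1)$, $\min X=\min_jX_j$, and $|B|$ is the Lebesgue measure of $B$. For a random variable $Y$, let $L_Y(x)=-\log\Pr(Y>x)$.

Throughout, $\M$ is a homogeneous L\'evy basis on $\R^d$ whose L\'evy measure $\nu$ satisfies $\nu((0,\infty))>0$. Its drift, Gaussian part and negative jumps are unrestricted. We set
\[
\bar\nu(y)=\nu((y,\infty)),\qquad L=L_{\M([0,1]^d)}.
\]
A \emph{kernel} is a non-negative $\M$-integrable function on $\R^d$ that is not almost everywhere zero. Given kernels $f=(f_1,\dots,f_k)$, we study $X=\M(f)=\int f\,\dd\M$. The choice $f_j(t)=G(\|s_j-t\|)1_\D(t)$ gives $X_j=u(s_j)$.

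By \citet[Theorem 2.7]{RR}, $X$ is infinitely divisible, and its L\'evy measure is the image of $\dd t\,\nu(\dd y)$ under $(t,y)\mapsto f(t)y$. In particular $\int\min(1,f_j^2)\,\dd t<\infty$. The jumps $(t_i,y_i)$ of $\M$ form a Poisson process with intensity $\dd t\,\nu(\dd y)$. For any set $\mathcal S$ of finite intensity,
\begin{equation}\label{split}
X=\sum_{(t_i,y_i)\in\mathcal S}f(t_i)y_i+R,
\end{equation}
where $R$ is infinitely divisible and independent of the jumps in $\mathcal S$. Let $J_\delta(B)$ be the sum of the $y_i>\delta$ with $t_i\in B$.

The next result requires no regularity of $\nu$. Part (a) is classical; compare \citet[Section 26]{Sato}. Proofs are collected in the appendices.

\begin{proposition}\label{tails}
Let $\delta>0$ and let $Y$ be an infinitely divisible random variable.
\begin{enumerate}
\item[(a)] If $Y$ has no jumps larger than $\delta$, then $\liminf_{x\to\infty}L_Y(x)/(x\log x)\ge1/\delta$.
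\item[(b)] Otherwise, let $A$ be the sum of these jumps. Then $L_Y\sim L_A$ and $\limsup L_Y(x)/(x\log x)<1/\delta$. Moreover, for every $\eps>0$ there is $C$ such that
\begin{equation}\label{subadd}
L_Y(x+y)\le(1+\eps)\{L_Y(x)+L_Y(y)\}+C,\qquad x,y\in\R.
\end{equation}
\item[(c)] If $0<|B|<\infty$ and $\bar\nu(\delta)>0$, then $L_{\M(B)}\sim L_{J_\delta(B)}\sim L$.
\item[(d)] Let $g\le1$ be a kernel. If $|\{g>0\}|<\infty$, or if $\int_1^\infty y^r\nu(\dd y)<\infty$ for all $r$, then $\liminf_{x\to\infty} L_{\M(g)}(x)/L(x)\ge1$.
\end{enumerate}
\end{proposition}

Our basic assumption will be $L\in\RV_\rho$ with $0<\rho\le1$. By \eqref{subadd}, no index larger than one can occur. Exponential-tailed noise has $L(x)\sim\beta x$, so $\rho=1$. By (a) and (b), every noise with bounded upward jumps, such as Poisson noise, has $L(x)\sim cx\log x$, and again $\rho=1$. Indices $\rho<1$ correspond to stretched-exponential tails.

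\section{Linear Transformations}\label{linear}

For a bounded non-empty set $V\subset[0,\infty)^k$ and $0<\rho\le1$, define
\[
\tau_\rho(V)=\sup\Big\{\min\sum_{i=1}^my_iv_i:\ m\ge1,\ v_i\in V,\ y_i\ge0,\ \sum_{i=1}^my_i^\rho\le1\Big\}.
\]
Repeated points $v_i$ may be merged, because $y\mapsto y^\rho$ is subadditive. The constraint implies $\sum y_i\le1$, which gives the stability property
\begin{equation}\label{lip}
\tau_\rho(V)\le\tau_\rho(V')+\eps\quad\text{if every $v\in V$ satisfies $v\le v'+\eps\one$ for some $v'\in V'$.}
\end{equation}
Let $\Delta=\{w\in[0,\infty)^k:\sum_jw_j=1\}$. The minimax theorem yields
\begin{equation}\label{dual}
\tau_1(V)=\sup_{v\in\operatorname{conv}V}\ \min_{w\in\Delta}w\cdot v=\min_{w\in\Delta}\ \sup_{v\in V}w\cdot v.
\end{equation}

\begin{proposition}\label{lin}
Let $Y_1,\dots,Y_m$ be independent, with asymptotically equivalent functions $L_{Y_i}\in\RV_\rho$, $0<\rho\le1$. Let $X_j=\sum_ia_{ji}Y_i$ for $j=1,\dots,k$, where $a_{ji}\ge0$ and $\max_ia_{ji}=1$. Then $\eta=\tau_\rho(V)^\rho$, where $V$ is the set of columns of $(a_{ji})$. For $\rho=1$, this is $\eta=\min_{w\in\Delta}\max_i\sum_jw_ja_{ji}$.
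\end{proposition}

The normalization loses nothing, since $H$ is unchanged by rescaling the $X_j$. For $k=2$ and exponential tails, this is a dual form of Proposition 3.3 of \citet{ZBEH}. The dual form is what lets us dispense with convexity of the kernel.

\section{Moving Average Processes}\label{results}

\subsection{Main Results}

For essentially bounded kernels, put $\tilde f_j=f_j/\|f_j\|_\infty$ and let $V_f$ be the essential range of $(\tilde f_1,\dots,\tilde f_k)$.

\begin{theorem}\label{main}
Let $L\in\RV_\rho$ with $0<\rho\le1$, and let $X=\M(f)$.
\begin{enumerate}
\item[(i)] If all $f_j$ are essentially bounded, then $\eta=\tau_\rho(V_f)^\rho$. In particular, for $\rho=1$,
\begin{equation}\label{formula}
\eta=\min_{w\in\Delta}\ \esssup_{t\in\R^d}\ \sum_{j=1}^kw_j\tilde f_j(t).
\end{equation}
\item[(ii)] If no $f_j$ is essentially bounded, but $\min(f_i,f_j)$ is essentially bounded whenever $i\ne j$, then $\eta=1/k$.
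\end{enumerate}
\end{theorem}

For the next two results, $G$ is continuous and non-increasing on $(0,\infty)$, with $G(0)=G(0+)\in(0,\infty]$. The domain $\D$ is a Borel set contained in the closure of its interior, and $s_1,\dots,s_k$ are distinct points of $\D$. One of the two cases of Theorem~\ref{main} then applies.

\begin{corollary}\label{cor}
Let $L\in\RV_1$ and $h=\|s_1-s_2\|$. Suppose that $\D$ contains the segment from $s_1$ to $s_2$, or that $G$ is convex. Then the coefficient of $(u(s_1),u(s_2))$ is given by \eqref{radial}. If $G$ is strictly decreasing, the pair is asymptotically independent.
\end{corollary}

For convex $G$ the maximum in \eqref{radial} is attained at $r=0$. Hence the limit found by \citet{ZBEH} is the coefficient of the exact process.

Now consider the approximations $u_n(s)=\sum_iG(\|s-d_{ni}\|)\M(D_{ni})$. For each $n$, the cells $D_{ni}\subset\D$ are finitely many, disjoint and of finite positive measure, and $d_{ni}\in D_{ni}$. If $G(0)=\infty$, the points $d_{ni}$ must differ from the sites.

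\begin{theorem}\label{mesh}
Let $L\in\RV_\rho$ with $0<\rho\le1$, and suppose that $\min_i\|t-d_{ni}\|\to0$ for every $t\in\D$. Then the coefficient of $(u_n(s_1),\dots,u_n(s_k))$ converges to that of $(u(s_1),\dots,u(s_k))$.
\end{theorem}

The computation of this limit uses only the independence and the tails of the variables $\M(D_{ni})$. It therefore also holds for non-homogeneous noise under Assumption B.2 of \citet{ZBEH}.

The condition $L\in\RV_1$ cannot be weakened, and a single convex kernel detects its failure.

\begin{theorem}\label{iff}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] $L\in\RV_1$.
\item[(b)] For all bounded kernels $f_1,\dots,f_k$, the coefficient $\eta$ exists and is given by \eqref{formula}.
\item[(c)] For $G(r)=\max(1-r,0)$ and $\D=\R^d$, we have $\eta(h)=1-h/2$ for all $0<h<1$.
\end{enumerate}
Moreover, suppose only that $\E\exp\{\theta\M([0,1]^d)\}<\infty$ for some $\theta>0$. Then there is a sequence $p_n\to0$ along which $\eta_{p_n}$ converges to the values given by Theorem~\ref{main} with $\rho=1$. Thus $\eta$ takes these values whenever it exists.
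\end{theorem}

\begin{example}\rm
An exponential moment does not ensure existence. Take compound Poisson noise whose L\'evy measure has mass $e^{-a_n}$ at the points $a_n$. By Proposition~\ref{tails}(a), we can choose $a_{n+1}\ge2a_n$ so large that the jumps of sizes $a_1,\dots,a_n$ in the unit cube have a sum above $a_{n+1}/4$ with probability at most $e^{-a_{n+1}}$. Then $L(a_n/4)\sim L(a_n/2)\sim a_n$, so $L\notin\RV_1$. For the kernel in (c), $\eta(h)$ therefore fails to exist at some distance.
\end{example}

To go beyond logarithmic asymptotics, we assume the following.
\begin{enumerate}
\item[(E)] On some half-line $(y_0,\infty)$, $\nu$ has a density $\nu'\in\mathscr L_\beta$, with $\beta>0$.
\end{enumerate}
Karamata's theorem then gives $\nu'/\bar\nu\to\beta$, so $\log\bar\nu(x)\sim-\beta x$. A single jump and Chernoff's bound show that $L(x)\sim\beta x$. Gamma, inverse Gaussian, variance gamma and exponential-tailed normal inverse Gaussian noises all satisfy (E).

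\begin{theorem}\label{rv}
Under {\rm(E)}, for all bounded kernels, $H(\lambda p)/H(p)\to\lambda^{1/\eta}$ as $p\downarrow0$ for every $\lambda>0$, where $\eta$ is given by \eqref{formula}.
\end{theorem}

\subsection{One-Sided Kernels and the OU Process}

Let $d=1$ and $u(s)=\int_{-\infty}^sG(s-t)\M(\dd t)$, with $G$ bounded, continuous and non-increasing. Put $g=G(h)/G(0)$, where $h=s_2-s_1>0$. The set $V_f$ contains $(1,g)$ and $(0,1)$, and each of its points is dominated by one of these two. Hence $1/\eta$ is the minimum of $y^\rho+(1-gy)^\rho$ over $1\le y\le1/g$. By concavity,
\[
1/\eta=\min\{1+(1-g)^\rho,\ g^{-\rho}\},\qquad\text{so that}\quad \eta=\frac1{2-g}\quad\text{if }\rho=1.
\]
\citet{ZBEH} obtained the last value as a mesh limit, and for the exact process when $G(r)=e^{-ar}$. It thus holds for the exact process with every such kernel.

\subsection{Type G Mat\'ern SPDE Random Fields}

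The stationary solution of $(\kappa^2-\nabla^2)^{\alpha/2}u=\dot\M$, with $\alpha>d/2$, has the form \eqref{ma} with $\D=\R^d$ and
\[
G(r)\propto(\kappa r)^\mu K_\mu(\kappa r),\qquad \mu=(\alpha-d)/2,
\]
where $K_\mu$ is the modified Bessel function of the second kind. This kernel is strictly decreasing, and it is bounded exactly when $\alpha>d$. By Corollary~\ref{cor}, all these fields are asymptotically independent when $L\in\RV_1$.

\begin{proposition}\label{false}
Let $L\in\RV_1$ and $\alpha>d+1$. Then $\eta(h)>1/2+G(h)/\{2G(0)\}$ for all $h>0$. The conjectured value \eqref{conj} is strictly smaller than $\eta(h)$ whenever $G''(h/2)>0$ or $G(h/2)\le G(0)/2$, and so for all large $h$. For $\alpha=d+3$, it is correct if and only if $\kappa h\le2$.
\end{proposition}

For instance, take $d=2$, $\alpha=5$ and $\kappa h=2.5$. Then \eqref{conj} equals $0.6446\ldots$, whereas $\kappa r=0.4$ in \eqref{radial} gives $\eta(h)>0.659$. By Theorem~\ref{mesh}, the same gap appears in the mesh limit.

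For $\alpha>d$, Theorem~\ref{rv} gives the Ledford--Tawn property. For $\alpha\le d$, we have $\eta=1/k$ at all distances, and we can find the exact asymptotics of $H$.

\begin{theorem}\label{matern}
Assume {\rm(E)}, and let $X_j=u(s_j)$ for distinct sites $s_1,\dots,s_k$. Then
\[
\lim_{p\downarrow0}\frac{H(p)}{p^k}=
\begin{cases}
1,&d/2<\alpha<d,\\[2pt]
\exp\Big\{2d\sum_{i<j}K_0(\kappa\|s_i-s_j\|)\Big\},&\alpha=d.
\end{cases}
\]
\end{theorem}

In the widely used case $d=\alpha=2$, this reads $H(p)\sim\exp\{4K_0(\kappa h)\}p^2$ for two sites. The constant does not depend on the noise, and it grows like $h^{-4}$ as $h\to0$. Nearby sites thus retain a substantial dependence that $\eta=1/2$ does not register.

\section{Conclusion}

For bounded kernels, the residual tail dependence of a L\'evy-driven moving average is determined by the range of the kernel vector and the index $\rho$. When $\rho=1$, only the convex hull of that range matters. Mesh approximations recover the coefficient of the exact process, and under (E) the coefficient is a true index of regular variation.

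We have not treated signed kernels, unbounded kernels with a common singularity, or the limit of $H(p)/p$ when $\eta=1$. For finite element approximations with non-negative coefficients, \eqref{lip} reduces convergence of $\eta$ to uniform convergence of the discrete Green's functions, which we do not study here.

\appendix

\section{Lemmas and Proofs for Sections \ref{prelim} and \ref{linear}}

\begin{lemma}\label{holder}
Let $P$ and $P'$ be the laws of Poisson processes with finite intensity measures $\Pi$ and $\omega\Pi$, where $\int\omega^r\dd\Pi<\infty$ for all $r\ge1$. For each $\eps\in(0,1)$ there is $C$ such that $P'(\mathcal A)\le CP(\mathcal A)^{1-\eps}$ for all events $\mathcal A$.
\end{lemma}

\begin{proof}
The density $\dd P'/\dd P$ is $\exp\{\int(1-\omega)\dd\Pi\}$ times the product of $\omega$ over the points. Its $r$th moment is $\exp[\int\{r(1-\omega)+\omega^r-1\}\dd\Pi]<\infty$. Apply H\"older's inequality with $r=1/\eps$.
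\end{proof}

\begin{proof}[Proof of Proposition \ref{tails}]
(a) The L\'evy--Khintchine formula gives $\log\E e^{\theta Y}\le C\theta^2e^{\delta\theta}$ for $\theta\ge1$. Use Chernoff's bound with $\theta=(1-\eps)\delta^{-1}\log x$ and let $\eps\downarrow0$.

(b) For some $c>\delta$, the number of jumps of size at least $c$ is Poisson with positive mean. Stirling's formula gives $\limsup L_A(x)/(x\log x)\le1/c$. Let $A'$ be an independent copy of $A$. Lemma~\ref{holder} with $\omega=2$ gives
\begin{equation}\label{double}
\Pr(A>x)\Pr(A>y)\le\Pr(A+A'>x+y)\le C\Pr(A>x+y)^{1-\eps}.
\end{equation}
This proves \eqref{subadd} for $A$. In particular, $L_A(x+x_0)\sim L_A(x)$ for each fixed $x_0$.

Write $Y=A+R$ with $R$ independent of $A$. By (a), $\Pr(R>x)\le\Pr(A>x)$ for large $x$. Since $A\ge0$, the variable $R-x_0$ is stochastically smaller than $A$ for a large constant $x_0$. We may also assume $\Pr(R>-x_0)\ge1/2$. Then
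\[
\tfrac12\Pr(A>x+x_0)\le\Pr(Y>x)\le\Pr(A+A'>x-x_0),
\]
and \eqref{double} gives $L_Y\sim L_A$. Both functions are bounded on left half-lines, so \eqref{subadd} passes from $A$ to $Y$.

(c) Combine (b) with Lemma~\ref{holder}, applied in both directions with constant $\omega$.

(d) Choose $\delta$ such that $\M(g)$ has jumps larger than $\delta$. Then $\bar\nu(\delta)>0$. The sum of these jumps is at most $\sum_iy_i1\{g(t_i)y_i>\delta\}$. This is a compound Poisson variable with L\'evy measure $\omega(y)\nu(\dd y)$ on $(\delta,\infty)$, where
\[
\omega(y)=|\{g>\delta/y\}|\le\min\Big\{|\{g>0\}|,\ (y/\delta)^2\int g^2\,\dd t\Big\}.
\]
Under either hypothesis, Lemma~\ref{holder} compares it with $J_\delta([0,1]^d)$. Now apply (b) and (c).
\end{proof}

Let $Q_j(p)=\inf\{x:F_j(x)>1-p\}$ and $Q=(Q_1,\dots,Q_k)$. Whether or not the margins are continuous,
\begin{equation}\label{quant}
\Pr\{X_j>Q_j(p)\}\le p\le\Pr\{X_j\ge Q_j(p)\},\qquad \Pr\{X>Q(p)\}\le H(p)\le\Pr\{X\ge Q(p)\}.
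\end{equation}
We shall work along sequences $p_n\to0$ and $x_n\to\infty$ such that, with $\ell_n=-\log p_n$,
\begin{equation}\label{seq}
L(\lambda x_n)/\ell_n\to\lambda^\rho\qquad\text{for all }\lambda>0.
\end{equation}
If $L\in\RV_\rho$, then every sequence $p_n\to0$ admits such $x_n$, by asymptotic inversion \citep[Theorem 1.5.12]{BGT}. Suppose that, for some $\tau>0$ and all $\lambda>0$,
\begin{equation}\label{goal}
L_{\min X}(\lambda x_n)/\ell_n\to(\lambda/\tau)^\rho,
\end{equation}
and that each $X_j$ alone satisfies \eqref{goal} with $\tau=1$. Then \eqref{quant} gives first $Q_j(p_n)\sim x_n$, and then $\eta_{p_n}\to\tau^\rho$. Proposition~\ref{lin} therefore follows from the next lemma, applied to the vector and to each coordinate.

\begin{lemma}\label{ld}
Let $Y_1,\dots,Y_m$ be independent, and let each $L_{Y_i}$ satisfy \eqref{seq}. Let $v_i\in[0,\infty)^k$ and $\tau=\tau_\rho(\{v_1,\dots,v_m\})>0$. Then $X=\sum_iv_iY_i$ satisfies \eqref{goal}.
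\end{lemma}

\begin{proof}
Put $I=(\lambda/\tau)^\rho$, and let $y_1,\dots,y_m$ attain the supremum that defines $\tau$. If $Y_i>(\lambda y_i/\tau+\eps)x_n$ for all $i$, then $\min X>\lambda x_n$. By independence, and letting $\eps\downarrow0$, the upper limit in \eqref{goal} is at most $I$.

Conversely, $\min X\le\tau\{\sum_i(Y_i^+)^\rho\}^{1/\rho}$, so $\min X>\lambda x_n$ implies $\sum_i(Y_i^+/x_n)^\rho\ge I$. Truncate each summand at $I$ and round it down to a multiple of $\eps$. This covers the event by a fixed finite number of events $\bigcap_i\{(Y_i^+/x_n)^\rho\ge c_i\}$ with $\sum c_i\ge I-m\eps$. Each has probability at most $\exp\{-(I-m\eps-o(1))\ell_n\}$.
\end{proof}

\section{Proofs for Section \ref{results}}

\subsection{Logarithmic Asymptotics}

\begin{proof}[Proof of Theorem \ref{main}]
We use only \eqref{seq} and the finiteness of $\int_1^\infty y^r\nu(\dd y)$ for all $r$. The latter holds when $L\in\RV_\rho$, since $J_\delta([0,1]^d)$ then has all moments by Proposition~\ref{tails}(c).

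Put $\Lambda=\limsup L(x)/(x\log x)$, which is finite. Suppose that $Z=\M(g)+Z'$, where $0\le g\le\eps$ and $Z'$ is infinitely divisible with no jumps larger than $\delta$. Proposition~\ref{tails}(a),(d) and a union bound give, for all $\gamma>0$,
\begin{equation}\label{rem}
\liminf_n\frac{L_Z(2\gamma x_n)}{\ell_n}\ge\min\Big\{\Big(\frac\gamma\eps\Big)^\rho,\ \frac\gamma{\delta\Lambda}\Big\},
\end{equation}
where the last term is infinite if $\Lambda=0$.

(i) We may assume that $\|f_j\|_\infty=1$. Put $\tau=\tau_\rho(V_f)$, which is positive and equals one when $k=1$. It suffices to prove \eqref{goal}.

Fix $\eps<\tau$, and fix $\delta$ with $\bar\nu(\delta)>0$. The set $B=\{\max_jf_j>\eps\}$ has finite measure. By rounding $f$ down to multiples of $\eps$, we partition $B$, up to a null set, into sets $B_1,\dots,B_m$ of positive measure on which $v_i\le f\le v_i+\eps\one$. By \eqref{lip},
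\[
\tau_\rho(\{v_i\})\ge\tau-\eps,\qquad \tau_\rho(\{v_i+\eps\one\})\le\tau+\eps .
\]
Let $Y_i=J_\delta(B_i)$, and use \eqref{split} with $\mathcal S=B\times(\delta,\infty)$. This gives
\[
\sum_iv_iY_i+R\le X\le\sum_i(v_i+\eps\one)Y_i+R,
\]
with $Y_1,\dots,Y_m,R$ independent. Lemma~\ref{ld} applies to both sums, by Proposition~\ref{tails}(c). Each $R_j$ is the sum of $\M(f_j1_{B^c})$ and a variable with no jumps larger than $\delta$, so it satisfies \eqref{rem}.

Let $0<\gamma<\lambda/2$. Since $\Pr(\min R>-\gamma x_n)\to1$, the left inequality and independence yield
\[
\limsup_n\frac{L_{\min X}(\lambda x_n)}{\ell_n}\le\Big(\frac{\lambda+\gamma}{\tau-\eps}\Big)^\rho .
\]
The right inequality and a union bound yield
\[
\liminf_n\frac{L_{\min X}(\lambda x_n)}{\ell_n}\ge\min\Big\{\Big(\frac{\lambda-2\gamma}{\tau+\eps}\Big)^\rho,\ \Big(\frac\gamma\eps\Big)^\rho,\ \frac\gamma{\delta\Lambda}\Big\}.
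\]
Letting $\eps,\delta\downarrow0$ and then $\gamma\downarrow0$ proves \eqref{goal}. Formula \eqref{formula} follows from \eqref{dual}.

(ii) Choose $M_0\ge1$ such that the sets $B_j=\{f_j>M_0\}$ are disjoint up to null sets, and choose $\delta$ with $\bar\nu(\delta)>0$. Let $A_j$ be the sum of $f_j(t_i)y_i$ over the jumps with $t_i\in B_j$ and $f_j(t_i)y_i>\delta$. The $A_j$ are independent compound Poisson variables. By \eqref{split}, $X_j\ge A_j+R_j$ with $R$ independent of $(A_1,\dots,A_k)$.

The variable $X_j-A_j$ satisfies \eqref{rem} with $\eps=M_0$. Hence there is $C$ such that $\Pr(X_j-A_j>Cx_n)\le p_n^{k+1}$ for large $n$. Write $Q_j=Q_j(p_n)$. From \eqref{quant} we obtain
\begin{align}
\{1-o(1)\}\Pr(A_j>Q_j+x_n)&\le p_n\le\Pr(A_j\ge Q_j-Cx_n)+p_n^{k+1},\label{marg}\\
\{1-o(1)\}\prod_j\Pr(A_j>Q_j+x_n)&\le H(p_n)\le\prod_j\Pr(A_j\ge Q_j-Cx_n)+kp_n^{k+1}.\label{joint}
\end{align}
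For every $M\ge M_0$ we have $A_j\ge MJ_\delta(\{f_j>M\})$, and the set $\{f_j>M\}$ has positive measure. Thus $\limsup L_{A_j}(cx_n)/\ell_n\le(c/M)^\rho$ for all such $M$, which means that $L_{A_j}(cx_n)=o(\ell_n)$ for each $c>0$. By \eqref{subadd},
\[
L_{A_j}(Q_j+x_n)\le\{1+o(1)\}L_{A_j}(Q_j-(C+1)x_n)+o(\ell_n).
\]
Together with \eqref{marg}, this shows that both probabilities in \eqref{marg} are $p_n^{1+o(1)}$. Then \eqref{joint} gives $H(p_n)=p_n^{k+o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $G(0)=\infty$, apply Theorem~\ref{main}(ii), noting that $\min(f_1,f_2)\le G(h/2)$. Otherwise $V_f$ is the closure of $\tilde f(\D)$, apart from possibly the origin. Put $\Phi(r)=G(r)+G(h-r)$, which is symmetric about $h/2$.

For any $t$, let $r=\min(\|t-s_1\|,h)$. The triangle inequality gives $f_1(t)+f_2(t)\le\Phi(r)$. Taking $w=(1/2,1/2)$ in \eqref{formula} gives the upper bound in \eqref{radial}.

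For the lower bound, let $r\le h/2$ maximize $\Phi$, with $r=0$ if $G$ is convex. The points of the segment at distance $r$ from $s_1$ and from $s_2$ lie in $\D$. The average of their kernel vectors is $\Phi(r)\one/2$, so $\tau_1(V_f)\ge\Phi(r)/\{2G(0)\}$. If $G$ is strictly decreasing, then $\Phi(r)<2G(0)$ and $\eta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mesh}]
By Propositions~\ref{tails}(c) and~\ref{lin}, the coefficient of the approximation is $\tau_\rho(V_n)^\rho$. Here $V_n$ consists of the vectors $(f_j(d_{ni})/c_{nj})_{j\le k}$, and $c_{nj}=\max_if_j(d_{ni})\to G(0)$.

If $G(0)<\infty$, every point of $V_n$ is uniformly within $o(1)$ of $V_f$. Thus $\limsup\tau_\rho(V_n)\le\tau_\rho(V_f)$ by \eqref{lip}. Any finite subset of $\tilde f(\D)$ is approximated by points of $V_n$, which gives the reverse inequality for the lower limit.

If $G(0)=\infty$, all coordinates but at most one of each point of $V_n$ are uniformly $o(1)$. Also, each unit coordinate vector is dominated by a point of $V_n$. By \eqref{lip}, $\tau_\rho(V_n)$ tends to the value of $\tau_\rho$ on the set of these unit vectors, which is $k^{-1/\rho}$.
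\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Theorem~\ref{main} shows that (a) implies (b). The computation in the proof of Corollary~\ref{cor} shows that (b) implies (c).

Assume (c). Let $1/2<a<1-h/2$, so that $B=\{\min(f_1,f_2)>a\}$ has positive measure. Fix $\delta$ with $\bar\nu(\delta)>0$. By \eqref{split}, $X\ge aJ_\delta(B)\one+R$ with independent terms. Proposition~\ref{tails} therefore gives
\[
L_{\min X}(x)\le\{1+o(1)\}L(x/a),\qquad L_{X_1}(x)\ge\{1-o(1)\}L(x).
\]
Take $p=2\Pr(X_1>x)$. The two margins are equal, so $H(p)\ge\Pr(\min X>x)$. Hence $\eta_p\ge\{1-o(1)\}L(x)/L(x/a)$, and $\liminf L(x/a)/L(x)\ge1/(1-h/2)$. Letting $1-h/2$ decrease to $a$, we find
\[
\liminf_{x\to\infty}L(\lambda x)/L(x)\ge\lambda,\qquad1<\lambda<2.
\]
By \eqref{subadd}, $\limsup L(2x)/L(x)\le2$. Dividing this by the lower bound $2/\lambda$ for $\liminf L(2x)/L(\lambda x)$ gives $\limsup L(\lambda x)/L(x)\le\lambda$. So $L(\lambda x)/L(x)\to\lambda$ for $\lambda\in(1,2)$, and hence for all $\lambda>0$. This is (a).

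Finally, suppose that the noise has an exponential moment. Then $\int_1^\infty y^r\nu(\dd y)<\infty$ for all $r$, and it suffices to construct sequences that satisfy \eqref{seq} with $\rho=1$. The numbers $b_n=\inf_{x\ge n}L(x)/x$ are positive for large $n$. Pick $z_n\ge n$ with $L(z_n)/z_n\le(1+1/n)b_n$. Then
\[
L(sz_n)\ge sL(z_n)/(1+1/n)\qquad\text{for all }s\ge1.
\]
By \eqref{subadd}, $\limsup_nL(mz_n)/L(z_n)\le m$ for each positive integer $m$. So there are integers $m_n\to\infty$ such that $L(mz_n)\le\{1+o(1)\}mL(z_n)$ uniformly over integers $1\le m\le m_n^2$. Taking $m=\lceil\lambda m_n\rceil$, we conclude that $L(\lambda m_nz_n)\sim\lambda m_nL(z_n)$ for every $\lambda>0$. Set $x_n=m_nz_n$ and $\ell_n=L(x_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{false}]
Take $\kappa=1$. We have $G'(r)\propto-r^\mu K_{\mu-1}(r)$, which tends to zero as $r\downarrow0$ because $\mu>1/2$. Thus $\Phi'(0+)=-G'(h)>0$, and $r=0$ is not a maximizer of $\Phi$. If $G''(h/2)>0$, then $h/2$ is a strict local minimizer. If $G(h/2)\le G(0)/2$, then $\Phi(h/2)<\Phi(0)$. In both cases $h/2$ is not a maximizer either.

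For $\alpha=d+3$, we have $G(r)\propto(1+r)e^{-r}$, so $G''(h/2)>0$ when $h>2$. When $h\le2$ and $0<r\le h/2$,
\[
\log\{(h-r)/r\}\ge2(h-2r)/h\ge h-2r .
\]
This says that $\Phi'(r)\ge0$, so the maximum is at $h/2$.
\end{proof}

\subsection{Regular Variation and Exact Asymptotics}

In this subsection (E) holds. Suppose that $X$ has the form \eqref{split} with $\mathcal S=B\times(\delta,\infty)$, where $R$ is independent of the jumps in $\mathcal S$. Let $N$ be the number of these jumps, and put
\[
S=\sum_{i=1}^N(y_i-\delta),\qquad W=\sum_{i=1}^Nf(t_i)(y_i-\delta).
\]
The next lemma compares nearby thresholds by dilating all large jumps at once.

\begin{lemma}\label{dilate}
Let $u_n\in(0,\infty)^k$ and $T_n\to\infty$. Suppose that for every $\eps>0$ there is a set $B$ of finite measure such that, for all large $\delta$, the event
\[
\mathcal G_n=\big\{N\le\eps T_n,\ \ |\beta S-T_n|\le\eps T_n,\ \ |W_j-X_j|\le\eps X_j\text{ for all }j\big\}
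\]
satisfies $\Pr(\mathcal G_n\mid X>u_n)\to1$. If $u'_{nj}=u_{nj}[1+\{c+o(1)\}/T_n]$ for all $j$, with $c\in\R$, then
\[
\liminf_n\Pr(X>u_n')/\Pr(X>u_n)\ge e^{-c}.
\]
If the hypothesis also holds for $u_n'$, the ratio converges to $e^{-c}$.
\end{lemma}

\begin{proof}
Take $\delta$ so large that $|\beta\bar\nu/\nu'-1|\le\eps$ on $(\delta,\infty)$. Let $\phi$ be the inverse of $y\mapsto\log\{\bar\nu(\delta)/\bar\nu(y)\}$. It is Lipschitz, with $\phi(0)=\delta$ and $|\beta\phi'-1|\le\eps$ almost everywhere. We can write $y_i=\phi(e_i)$, where the $e_i$ are independent standard exponential variables, independent of $N$, the $t_i$ and $R$.

Fix $c'>c$ and put $a=1+c'/T_n$. Replacing every $e_i$ by $ae_i$ changes $y_i$ by $(a-1)(y_i-\delta)\{1+O(\eps)\}$, with an absolute implied constant. On $\mathcal G_n$, it therefore multiplies $X_j$ by $1+c'\{1+O(\eps)\}/T_n$. For small $\eps$ and large $n$, the dilation thus maps $\mathcal G_n\cap\{X>u_n\}$ into $\{X>u_n'\}$. A change of variables gives
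\[
\Pr(X>u_n')\ge\E\big[a^Ne^{-(a-1)\sum_ie_i};\ \mathcal G_n\cap\{X>u_n\}\big].
\]
On $\mathcal G_n$ we have $N\le\eps T_n$ and $\sum_ie_i=T_n\{1+O(\eps)\}$. So the integrand is at least $\exp\{-c'-O(\eps)|c'|\}$. Let $\eps\downarrow0$ and then $c'\downarrow c$. For the last assertion, exchange $u_n$ and $u_n'$.
\end{proof}

We also use the following known fact. An infinitely divisible vector is associated if its Gaussian covariances are non-negative and its L\'evy measure is concentrated on $[0,\infty)^k\cup(-\infty,0]^k$. Here association means that increasing events are non-negatively correlated. The fact is due to \citet{Pitt} for the Gaussian part and to \citet{Resnick} for the jump part, and association is preserved under independent sums.

\begin{proof}[Proof of Theorem \ref{rv}]
Assume that $\|f_j\|_\infty=1$. Let $x_n\to\infty$, let $u_{nj}\sim x_n$ for all $j$, and put $T_n=\beta x_n/\eta$. By \eqref{goal} with $\ell_n=\beta x_n$, we have $\Pr(X>u_n)=e^{-\{1+o(1)\}T_n}$. Call a sequence of events negligible if their conditional probabilities given $X>u_n$ tend to zero.

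Fix $\gamma>0$ and let $B=\{\max_jf_j>\eps'\}$. Since $\Lambda=0$, \eqref{rem} shows that $\{R_j>\gamma x_n\}$ is negligible for every $\delta$, provided $\eps'$ is small enough in terms of $\gamma$. The vector $R$ is associated. Conditioning on the jumps in $\mathcal S$, we get
\[
\Pr(R_j<-\gamma x_n,\ X>u_n)\le\Pr(R_j<-\gamma x_n)\Pr(X>u_n),
\]
so $\{R_j<-\gamma x_n\}$ is negligible too. Since $N$ is Poisson, $\{\delta N>\gamma x_n\}$ is negligible. Since $S\le J_\delta(B)$, Proposition~\ref{tails}(c) shows that $\{\beta S>(1+\gamma)T_n\}$ is negligible.

Outside these events, $|X_j-W_j|\le|R_j|+\delta N\le2\gamma x_n$. If $w$ attains the minimum in \eqref{formula}, then on $\{X>u_n\}$ we also have
\[
\eta S\ge w\cdot W\ge\{1-2\gamma-o(1)\}x_n .
\]
As $\gamma$ is arbitrary, the hypothesis of Lemma~\ref{dilate} holds for all such $u_n$. Consequently,
\begin{equation}\label{ratio}
\Pr(X>u_n')/\Pr(X>u_n)\to e^{-\beta c/\eta}\qquad\text{whenever }u_n'-u_n\to c\one .
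\end{equation}

The case $k=1$ shows that $1-F_j\in\mathscr L_\beta$. Hence $Q_j(p)\sim-\beta^{-1}\log p$ and $Q_j(\lambda p)-Q_j(p)\to-\beta^{-1}\log\lambda$. The case $c=0$ of \eqref{ratio}, together with \eqref{quant}, gives $H(p)\sim\Pr\{X>Q(p)\}$. The case $c=-\beta^{-1}\log\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matern}]
\emph{The case $\alpha<d$.} Here $G(r)\sim cr^{\alpha-d}$ as $r\downarrow0$. So $|\{f_j>z\}|\sim c'z^{-\zeta}$ as $z\to\infty$, where $\zeta=d/(d-\alpha)>2$. Use the variables $A_j$ from the proof of Theorem~\ref{main}(ii). By dominated convergence, the L\'evy measure of $A_j$ has tail
\[
\int_0^\infty|\{f_j>\max(M_0,x/y)\}|\,\nu(\dd y)\sim c'x^{-\zeta}\int_0^\infty y^\zeta\nu(\dd y).
\]
A compound Poisson variable whose L\'evy measure has a regularly varying tail is tail equivalent to that measure \citep{EGV}. Thus $\Pr(A_j>x)\sim c''x^{-\zeta}$. Since $x_n\sim-\beta^{-1}\log p_n$, the left inequality in \eqref{marg} gives $x_n=o(Q_j)$. Both probabilities in \eqref{marg} are therefore asymptotic to $p_n$, and \eqref{joint} gives $H(p_n)\sim p_n^k$.

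\emph{The case $\alpha=d$.} We may take $f_j(t)=K_0(\kappa\|t-s_j\|)$. Let $B_j$ be disjoint balls of radius $r_0$ centered at the sites. Let $A_j$ now be the sum of $f_j(t_i)y_i$ over the jumps in $B_j\times(1,\infty)$. These variables are independent and identically distributed. Put
\[
P(x)=\Pr(A_1>x),\qquad T=(d\beta x)^{1/2},\qquad b=x/T=T/(d\beta).
\]
We first show that, as $x\to\infty$,
\begin{equation}\label{gumbel}
P(x+cb)/P(x)\to e^{-c}\quad(c\in\R),\qquad J_1(B_1)/b\to d\quad\text{in probability, given }A_1>x.
\end{equation}

For the jumps in $B_1\times(1,\infty)$, the variables $\xi_i=d\log(r_0/\|t_i-s_1\|)$ are standard exponential and independent of the jump sizes. Also $f_1(t_i)=\xi_i/d+O(1)$, uniformly. For large $x$, a single jump with $\min(\xi_i,\beta y_i)>(1+\eps)T$ forces $A_1>x$. Hence $P(x)\ge e^{-\{2+o(1)\}T}$.

Fix $\delta>1$. Define $N,S,W$ for the variable $A_1$ with $B=B_1$, and let $\Xi$ be the sum of the $\xi_i$ over the $N$ jumps larger than $\delta$. Let $N_1\ge N$ count the jumps in $B_1\times(1,\infty)$. The compound Poisson variable $\Xi+\beta S$ has exponential moments of all orders below one. The difference $A_1-W$ lies between $0$ and $\delta\sum f_1(t_i)$, summed over the $N_1$ jumps, so it has an exponential moment. Therefore there is $C$ such that, for each $\eps>0$ and given $A_1>x$, with probability tending to one,
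\[
\Xi+\beta S\le(2+\eps)T,\qquad A_1-W\le CT,\qquad N_1\le\eps T .
\]
Since $W\le S\{\Xi/d+O(1)\}$, on this event $\beta S\,\Xi\ge T^2-O(T)$. The bounds on the sum and the product of $\beta S$ and $\Xi$ force $|\beta S/T-1|=O(\eps^{1/2})+o(1)$. So $\beta S/T\to1$ in conditional probability. Lemma~\ref{dilate} now gives the first part of \eqref{gumbel}. The second part follows from $0\le J_1(B_1)-S\le\delta N_1$.

Next, use \eqref{split} with $\mathcal S=\bigcup_jB_j\times(1,\infty)$, and put $D_j=X_j-A_j$. Then
\[
\sum_{i\ne j}K_0(\kappa\|s_i-s_j\|+\kappa r_0)J_1(B_i)\le D_j-R_j\le\sum_{i\ne j}K_0(\kappa\|s_i-s_j\|-\kappa r_0)J_1(B_i).
\]
The infinitely divisible variable $D_j$ has an exponential moment. Indeed, by \citet[Theorem 25.17]{Sato}, it suffices to check that $f_j(t)^2y^2e^{\theta f_j(t)y}$ is integrable for small $\theta>0$ over $B_j^c\times(0,\infty)$ and over $B_j\times(0,1]$. On the first set $f_j$ is bounded and square integrable. On the second, use $\int_{B_j}f_j^2e^{\theta f_j}\dd t<\infty$ for $\theta<d$.

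Put $c_j^\pm=d\sum_{i\ne j}K_0(\kappa\|s_i-s_j\|\mp\kappa r_0)$. Choose $C>\max_jc_j^+$ so large that $\Pr(D_j\ge Cb)=o(P(x)^k)$ for all $j$. Let $\mathcal E=\{A_j>x-Cb\text{ for all }j\}$. Then
\[
\Pr(\mathcal E)\sim e^{kC}P(x)^k,\qquad \Pr(\{X\ge x\one\}\setminus\mathcal E)=o(P(x)^k).
\]
Given $\mathcal E$, the jumps larger than one in different balls remain independent of each other and of $R$. By \eqref{gumbel}, the variables $(A_j-x)/b+C$ then converge in law to independent standard exponentials. Also, $D_j/b$ lies within $o(1)$ of $[c_j^-,c_j^+]$ with conditional probability tending to one. It follows that
\[
\exp\Big(\sum_jc_j^-\Big)-o(1)\le\frac{\Pr(X>x\one)}{P(x)^k}\le\frac{\Pr(X\ge x\one)}{P(x)^k}\le\exp\Big(\sum_jc_j^+\Big)+o(1).
\]
The same argument for a single site gives $\Pr(X_j>x)\sim\Pr(X_j\ge x)\sim P(x)$. By stationarity all $Q_j(p)$ are equal, and \eqref{quant} gives $P(x)\sim p$ at $x=Q_j(p)$. So all limit points of $H(p)/p^k$ lie between $\exp(\sum_jc_j^-)$ and $\exp(\sum_jc_j^+)$. Letting $r_0\downarrow0$ finishes the proof.
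\end{proof}

\end{document}
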